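# A short proof of an explicit bound for $(\alpha,2\alpha)$-Furstenberg sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that every planar $(\alpha,2\alpha)$-Furstenberg set has Hausdorff dimension at least $2\alpha+\frac{\alpha(1-\alpha)}{160(2+\alpha)}$. This implies the theorem of Di Benedetto and Zahl for every $\alpha$. The proof uses only pigeonholing, the Cauchy–Schwarz and Hölder inequalities, and Euclid's algorithm.

## 1. Introduction

Let $0<\alpha\le1$. A set $E\subset\mathbb R^2$ is an *$(\alpha,2\alpha)$-Furstenberg set* if there is a family $\mathcal L$ of lines with $\dim_H\mathcal L\ge2\alpha$ such that $\dim_H(E\cap\ell)\ge\alpha$ for every $\ell\in\mathcal L$.

**Theorem 1.** *Every $(\alpha,2\alpha)$-Furstenberg set $E$ satisfies*
$$\dim_HE\ge2\alpha+c(\alpha),\qquad c(\alpha)=\frac{\alpha(1-\alpha)}{160(2+\alpha)}.$$

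A family containing a line in every direction has dimension at least $1$. So every $\frac12$-Furstenberg set in the sense of Wolff [14] has dimension at least $1+\frac1{1600}$.

### Previous results

An unspecified gain over $2\alpha$ was obtained for $\alpha=\frac12$ by Katz–Tao [9] and Bourgain [1], and for all $\alpha<1$ by Héra, Shmerkin and Yavicoli [8]. Di Benedetto and Zahl [4] obtained the explicit gain $\frac{\alpha(1-\alpha)}{6(155+68\alpha)}$, which equals $\frac1{4536}$ at $\alpha=\frac12$. Theorem 1 contains their theorem, since $160(2+\alpha)<6(155+68\alpha)$.

The proof in [4] uses a stopping-time construction, regularization at many scales, two-ends reductions and the Balog–Szemerédi–Gowers theorem. It then applies a variant of the Guth–Katz–Zahl sum-product theorem [7], which rests on the Plünnecke–Ruzsa inequalities.

The sharp dimension bound is $\min\{5\alpha/2,\,1+\alpha\}$. It is due to Ren and Wang [13], building on Orponen and Shmerkin [11], and comes at the end of a chain of papers starting from Bourgain's projection theorem [2]. O'Regan, Shmerkin and Wang [10] have given a short proof of Bourgain's theorem. It uses both Balog–Szemerédi–Gowers and Plünnecke–Ruzsa, and does not give the gain in [4].

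### What is new

The inequality in Theorem 1 is weaker than that of [13]. Our contribution is its proof, which quotes no theorem from additive combinatorics, projection theory or incidence geometry. There are two simplifications.

1. We prove the required sum-product estimate, Theorem 3, directly in energy form. Cauchy–Schwarz shows that a certain set of "rich" directions is almost invariant under the two elementary matrices in $SL_2(\mathbb Z)$. Such a set must be large, whereas counting pairs of points shows that it is small. This replaces Balog–Szemerédi–Gowers, Plünnecke–Ruzsa and the sum-product theorem.

2. The reduction to Theorem 3 needs no regularization, stopping time or two-ends argument. Markov's inequality gives non-concentration of the lines through a point, and pigeonholing handles degenerate configurations.

Several ingredients are borrowed. Using two pencils of lines as coordinates goes back to Bourgain, Katz and Tao [3], and is also the basis of [4, 8]. Testing a set of slopes for invariance under simple maps is familiar from sum-product arguments: $x\mapsto x+1$ is used in prime fields [3, 6], and $x\mapsto x/2,\ (x+1)/2$ in [7]. Estimates of the same type as Theorem 3 were derived by the method of [7] in [12]. The count in Lemma 2 is a classical fact about Farey intervals; compare [15]. Section 5 is standard [5, 8] and is included for completeness.

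**Notation.** In Sections 2–4, $\alpha\in(0,1)$ is fixed. We write $\#X$ for cardinality and $|X|$ for Lebesgue measure. The notation $X\lesssim Y$ means $X\le CY$ with $C$ independent of the scale. A *direction* is a line through the origin, and the distance between two directions is their angle.

## 2. Almost invariant sets of directions

Let
$$h_1=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad h_2=\begin{pmatrix}1&0\\1&1\end{pmatrix}.$$

**Lemma 2.** *Let $s>0$ be sufficiently small, and let $D$ be a set of directions containing the horizontal direction $e_0$. Suppose that for every $e\in D$, each of $h_1e$ and $h_2e$ is within $s$ of an element of $D$. Then $D$ contains $\gtrsim 1/(s\log^2(1/s))$ directions at mutual distance greater than $2s$.*

*Proof.* Put $n_0=4(1+\log(1/s))^2$. Let $Q$ be the arc of directions of the closed positive quadrant. It has length $\pi/2$.

The action of $h_j$ on directions has derivative $|h_je|^{-2}$ at the unit vector $e$. This is at most $1$ on $Q$, and hence at most $1+O(x)$ within distance $x$ of $Q$. It follows by induction that
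$$he_0\text{ is within }2ns\text{ of }D\text{ for every word }h\text{ of length }n\le n_0\text{ in }h_1,h_2.\tag{1}$$
Indeed, applying one more letter turns the error $2ns$ into at most $2ns(1+O(ns))+s$. This is at most $2(n+1)s$, because $n_0^2s$ is small.

Let $q,q'$ be the column sums of a word $h$. Since $\det h=1$, the angle between the columns has sine at most $2/(qq')$. So the arc $hQ$ has length at most $\pi/(qq')$.

Appending a letter on the right replaces $(q,q')$ by $(q,q+q')$ or $(q+q',q')$. Euclid's algorithm therefore recovers the word from $(q,q')$. Consequently the arcs $hQ$ with $qq'\le1/s$, taken over words of all lengths, have total length at most
$$\sum_{q,q'\le1/s}\frac{\pi}{qq'}\le\frac\pi4\,n_0 .$$
Choose $0\le n\le n_0$ such that the words of length $n$ contribute at most $\pi/4$ to this total.

Since $Q=h_1Q\cup h_2Q$, the arcs $hQ$ given by all words of length $n$ cover $Q$. So those with $qq'>1/s$ cover a set of length at least $\pi/4$. Each of them has length at most $\pi s$ and contains $he_0$. By (1), the $O(n_0s)$-neighbourhood of $D$ has length at least $\pi/4$. The same is then true of a maximal subset of $D$ with mutual distances greater than $2s$, and the lemma follows. ∎

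## 3. The energy estimate

Let $B\subset\mathbb R$ be measurable with $0<|B|<\infty$, and let $b$ be a uniformly random point of $B$. Define
$$k(v)=\mathbb P(b+v\in B)=\frac{|B\cap(B-v)|}{|B|}.$$
By translation invariance of Lebesgue measure,
$$\mathbb P(b+v\in B\text{ and }b+v'\in B)\le k(v-v').\tag{2}$$

**Theorem 3.** *Let $0<\Delta\le\frac12$ and $M\ge1$. Let $\mu,\tau$ be finitely supported measures on $[-1,1]$ of mass at most $1$, with $\#\operatorname{supp}\mu\le M\Delta^{-\alpha}$. Suppose that for every interval $J$ with $|J|\ge\Delta$:*

- *$\mu(J)\le|J|^\alpha$ and $\tau(J)\le|J|^\alpha$;*
- *$B\cap J$ can be covered by at most $M(|J|/\Delta)^\alpha$ intervals of length $\Delta$.*

*Then $\kappa=\iiint k\big(t(a-a')\big)\,d\mu(a)\,d\mu(a')\,d\tau(t)$ satisfies*
$$\kappa^{16}\lesssim M\log(1/\Delta)\,\Delta^{\alpha(1-\alpha)/(2+\alpha)},$$
*with an implicit constant depending only on $\alpha$.*

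*Proof.* Define $\eta,\rho\in[0,1]$ by
$$\eta=\frac{\kappa^4}{243},\qquad\rho^\alpha=\frac{\eta^4}{240M}.$$
It suffices to prove
$$\rho^{2+\alpha}\lesssim\Delta^{1-\alpha}\log^2(1/\Delta),\tag{3}$$
since raising (3) to the power $\alpha/(2+\alpha)$ gives the theorem. We may assume that $\Delta$ is small and that $\rho^2\ge\Delta^{1-\alpha}$, as otherwise (3) is immediate. In particular $\rho\ge\Delta$ and $\Delta/\rho^2\le\Delta^\alpha$.

**Step 1: three forms.** The set $G$ of tuples $(b,t,a,a')$ with $b+t(a-a')\in B$ has mass $\kappa$ with respect to $\mathbb P\times\tau\times\mu\times\mu$. Delete each tuple for which the slice of $G$ obtained by varying only $a$, or the slice obtained by varying only $a'$, has $\mu$-mass less than $\kappa/3$. The remaining set $G'$ has mass at least $\kappa/3$.

By Cauchy–Schwarz, the tuples $(b,t_1,t_2,a,a')$ with $(b,t_i,a,a')\in G'$ for $i=1,2$ have mass at least $\kappa^2/9$. By the definition of $G'$, the tuples $(b,t_1,t_2,a,a',u,u')$ for which all four points
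$$b+t_1(a-u'),\quad b+t_1(a-a'),\quad b+t_2(a-a'),\quad b+t_2(u-a')$$
lie in $B$ then have mass at least $\kappa^4/81=3\eta$. Here $u$ and $u'$ are measured by $\mu$. Fix values of $u,u'$ for which the mass in the other variables is at least $3\eta$.

Write $z=(t_1,t_2)$ and $w=(a,a')$. We use the measure $\tau\times\tau$ for $z$ and $\mu\times\mu$ for $w$. Both are denoted by $\lambda$, or by $dz$ and $dw$ in integrals. Three of the differences between the four points above are
$$\begin{aligned}
\Phi_0(z,w)&=t_1(a-u')+t_2(a'-u),\\
\Phi_1(z,w)&=t_1(a-a')+t_2(a'-u),\\
\Phi_2(z,w)&=t_1(a-u')+t_2(a'-a).
\end{aligned}$$
Thus $\Phi_j(z,w)=z\cdot(g_jw+v_j)$, where the $v_j$ are constant vectors and
$$g_0=I,\qquad g_1=h_1^{-1},\qquad g_2=h_2^{-1}.$$
By (2), the function $f(z,w)=\min_jk(\Phi_j(z,w))$ has integral at least $3\eta$.

Choose subsets $Z,W$ of the two finite supports which maximize
$$\int_Z\int_Wf\,dw\,dz-\eta\lambda(Z)-\eta\lambda(W).$$
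The maximum is at least $\eta>0$, so $Z$ and $W$ are nonempty. Deleting a point cannot increase this quantity. Hence
$$\int_Wf(z,w)\,dw\ge\eta\quad(z\in Z),\qquad\int_Zf(z,w)\,dz\ge\eta\quad(w\in W).\tag{4}$$

**Step 2: rich directions.** Let $X$ be $Z$ or $W$. Call a direction $e$ *rich for $X$* if, for some $r\in[\Delta,10\Delta/\rho]$, a subset of $X$ of mass at least $\eta^2/2$ can be covered by at most $15Mr^{-\alpha}$ strips of width $r$ parallel to $e$.

The horizontal direction is rich for $W$, with $r=\Delta$. Indeed, $\lambda(W)\ge\eta$ by (4), and $\#\operatorname{supp}\mu\le M\Delta^{-\alpha}$.

Suppose that $e$ is rich for $X$. Split the covered set into disjoint pieces $F_i$, one in each strip. Pigeonholing and Cauchy–Schwarz give
$$\max_i\lambda(F_i)\ge\frac{\eta^2r^\alpha}{30M}=\frac{8(r\rho)^\alpha}{\eta^2},\qquad
\sum_i\lambda(F_i)^2\ge\frac{\eta^4r^\alpha}{60M}=4(r\rho)^\alpha.\tag{5}$$

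Call a pair of points *close* if their distance is at most $\rho$, and *far* otherwise. A far pair in $F_i$ spans a direction within $O(r/\rho)=O(\Delta/\rho^2)$ of $e$.

A strip of width $r$ meets either all vertical lines or all horizontal lines in intervals of length at most $\sqrt2\,r$. By Fubini, its intersection with a disc of radius $\rho$ has mass at most $(2\rho)^\alpha(\sqrt2\,r)^\alpha\le3(r\rho)^\alpha$. Therefore
$$\text{the close pairs in }F_i\times F_i\text{ have mass at most }3(r\rho)^\alpha\lambda(F_i).\tag{6}$$
Summing (6) over $i$ and comparing with (5), we obtain:

> **(A)** If $e$ is rich for $X$, then the far pairs in $X\times X$ that span a direction within $O(\Delta/\rho^2)$ of $e$ have mass at least $(\Delta\rho)^\alpha$.

**Step 3: passing between $Z$ and $W$.** We claim:

> **(B)** Let $j\in\{0,1,2\}$. If $e$ is rich for $Z$, then some direction within $O(\Delta/\rho^2)$ of $(g_j^Te)^\perp$ is rich for $W$. If $e$ is rich for $W$, then some direction within $O(\Delta/\rho^2)$ of $(g_je)^\perp$ is rich for $Z$.

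Let $e$ be rich for $Z$, and let $F$ be the heaviest piece $F_i$. By (4), the function
$$(w,b)\mapsto\lambda\{z\in F:\ b+\Phi_j(z,w)\in B\}$$
has integral at least $\eta\lambda(F)$ over $W\times B$, with respect to $\lambda\times\mathbb P$. Apply Cauchy–Schwarz, expand the square, and use (2). This gives
$$\int_F\int_F\left[\int_Wk\big(\Phi_j(z,w)-\Phi_j(z',w)\big)\,dw\right]dz\,dz'\ge\eta^2\lambda(F)^2.$$
The bracket is at most $1$. By (5) and (6), close pairs $(z,z')$ contribute at most $\frac38\eta^2\lambda(F)^2$. So the bracket is at least $\eta^2/2$ for some far pair $z,z'\in F$.

Put $d=g_j^T(z-z')$, so that $\Phi_j(z,w)-\Phi_j(z',w)$ equals $d\cdot w$ plus a constant. Fixing a suitable value of $b$ in the definition of $k$, we find $y\in\mathbb R$ such that
$$W'=\{w\in W:\ y+d\cdot w\in B\}$$
has mass at least $\eta^2/2$.

Since $\|g_j^{\pm1}\|\le\sqrt3$, we have $\rho/2\le|d|\le5$. As $w$ ranges over $[-1,1]^2$, the number $y+d\cdot w$ stays in an interval of length $3|d|\ge\Delta$. By the hypothesis on $B$, the set $W'$ is covered by at most $M(3|d|/\Delta)^\alpha$ strips of width $\Delta/|d|$ perpendicular to $d$.

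Widen these strips to width $r'=5\Delta/|d|\in[\Delta,10\Delta/\rho]$. Their number is at most $M(15/r')^\alpha\le15M(r')^{-\alpha}$. So $d^\perp$ is rich for $W$. The direction of $z-z'$ is within $O(\Delta/\rho^2)$ of $e$, so this proves the first half of (B).

The second half is the same argument with $Z$ and $W$ exchanged and with $d=g_j(w-w')$.

**Step 4: conclusion.** Let $D$ be the set of directions that are rich for $W$. Let $s=C\Delta/\rho^2$, where $C$ is a large absolute constant. Then $\Delta\le s\lesssim\Delta^\alpha$, so $s$ is small.

Given $e\in D$, use (B) to pass to $Z$ with $g_0$, and back to $W$ with $g_j$ for $j=1$ or $2$. Since
$$(g_j^Te^\perp)^\perp=g_j^{-1}e=h_je,$$
each of $h_1e$ and $h_2e$ is within $s$ of an element of $D$.

By Lemma 2, $D$ contains $\gtrsim1/(s\log^2(1/\Delta))$ directions at mutual distance greater than $2s$. The sets of pairs that (A) attaches to these directions are disjoint, and $W\times W$ has mass at most $1$. Therefore
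$$(\Delta\rho)^\alpha\lesssim\Delta\rho^{-2}\log^2(1/\Delta),$$
which is (3). ∎

## 4. The discretized Furstenberg estimate

Fix $R\ge1$. Let $\delta>0$ be small and put $N=\delta^{-\alpha}$. Write $X\lessapprox Y$ if $X\le C\log^C(1/\delta)\,Y$, and $X\approx Y$ if $X\lessapprox Y\lessapprox X$. Constants may depend on $\alpha$, on $R$, and on the constants in the hypotheses.

We regard a nonvertical line as a function $\ell(x)=m_\ell x+\ell(0)$, and identify it with the point $(m_\ell,\ell(0))$. Points of the plane are written $p=(x_p,y_p)$.

**Proposition 4.** *Let $P\subset[-R,R]\times\mathbb R$ be a finite set of points and $L\subset[-R,R]^2$ a finite set of lines. For each $\ell\in L$, let $P_\ell\subset P$ be a set of points $p$ with $|y_p-\ell(x_p)|\lesssim\delta$. Suppose that for all $r\ge\delta$ and $\ell\in L$:*

*(a) $\#L\gtrapprox N^2$, and every disc of radius $r$ contains $\lessapprox N^2r^{2\alpha}$ elements of $L$;*

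*(b) $\#P_\ell\gtrapprox N$, and every interval of length $r$ contains $x_p$ for $\lessapprox Nr^\alpha$ points $p\in P_\ell$.*

*Then $\#P\gtrapprox\delta^{-2\alpha-c(\alpha)}$.*

*Proof.* Write $\#P=KN^2$. Since $c(\alpha)<\alpha/4$, we may assume $K\le\delta^{-\alpha/4}$. Note that $\#L\approx N^2$ and $\#P_\ell\approx N$. Summing (a) and (b) over dyadic distances gives, for $\ell\in L$ and $p\in P_\ell$,
$$\sum_{\ell'\in L}(|\ell-\ell'|+\delta)^{-2\alpha}\lessapprox N^2,\qquad
\sum_{p'\in P_\ell}(|x_p-x_{p'}|+\delta)^{-\alpha}\lessapprox N.\tag{7}$$

A point $p\in P_\ell\cap P_{\ell'}$ satisfies $|\ell(x_p)-\ell'(x_p)|\lesssim\delta$. This forces $|\ell-\ell'|\lesssim|m_\ell-m_{\ell'}|+\delta$. It also confines $x_p$ to an interval of length $\lesssim\delta/(|m_\ell-m_{\ell'}|+\delta)$, so by (b),
$$\#(P_\ell\cap P_{\ell'})\lessapprox(|m_\ell-m_{\ell'}|+\delta)^{-\alpha}.\tag{8}$$

**Step 1: the lines through a point do not concentrate.** Give each of the $\approx N^3$ pairs $(p,\ell)$ with $p\in P_\ell$ the weight
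$$\sum_{\ell':\,p\in P_{\ell'}}(|m_\ell-m_{\ell'}|+\delta)^{-\alpha}.$$
By the preceding paragraph and (7), the total weight is
$$\lessapprox\sum_{\ell,\ell'}(|\ell-\ell'|+\delta)^{-2\alpha}\lessapprox N^4.$$
Keep the pairs whose weight is at most twice the average, and let $L_p$ be the set of $\ell$ for which $(p,\ell)$ is kept. At least half the pairs are kept, and each has weight $\lessapprox N$. Hence $\sum_p\#L_p\approx N^3$, and for every interval $J$ with $|J|\ge\delta$,
$$\#\{\ell\in L_p:\ m_\ell\in J\}\lessapprox N|J|^\alpha.\tag{9}$$
To see (9), note that each line counted there contributes at least $(2|J|)^{-\alpha}$ to the weight of any one of them.

**Step 2: three paths with common ends.** By Cauchy–Schwarz, there are $\gtrapprox N^4/K$ triples $(\ell_0,p,\ell)$ with $\ell_0,\ell\in L_p$. By (9), only $\lessapprox N^4\delta^{\alpha/2}$ of them have $|m_\ell-m_{\ell_0}|<\delta^{1/2}$, which is a negligible proportion. By dyadic pigeonholing, there is $\theta\in[\delta^{1/2},2R]$ such that $\gtrapprox N^4/K$ triples satisfy
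$$\theta\le|m_\ell-m_{\ell_0}|<2\theta.\tag{10}$$

By (b), there is $\sigma\in(0,1]$ with $\sigma\approx1$ such that each of these triples admits $\gtrapprox N$ points $q\in P_\ell$ with $|x_q-x_p|\ge\sigma$. Call such a tuple $(\ell_0,p,\ell,q)$ a *path*.

There are $\gtrapprox N^5/K$ paths and $\lessapprox KN^4$ possible pairs of ends $(\ell_0,q)$. Call an ordered triple of paths $(\ell_0,p_i,\ell_i,q)$, $i=1,2,3$, with the same ends a *configuration*. The three paths need not be distinct. By Hölder's inequality, the number of configurations is
$$\gtrapprox\frac{(N^5/K)^3}{(KN^4)^2}=\frac{N^7}{K^5}.$$

Write $x_i=x_{p_i}$. At the cost of a factor $6$, keep only the configurations in which $x_3$ lies weakly between $x_1$ and $x_2$, with $|x_3-x_1|\le|x_3-x_2|$.

Put $d=|x_1-x_2|+\delta$. By (7), the sum of $d^{-\alpha}$ over all $\ell_0\in L$ and $p_1,p_2\in P_{\ell_0}$ is $\lessapprox N^4$. So we can fix $\ell_0,p_1,p_2$ which occur together in $\gtrapprox d^{-\alpha}N^3/K^5$ configurations.

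In such a configuration, put $m_i=m_{\ell_i}-m_{\ell_0}$ and $H=y_q-\ell_0(x_q)$. Evaluating $\ell_i-\ell_0$ at $x_i$ and at $x_q$ gives
$$m_i(x_q-x_i)=H+O(\delta),\qquad i=1,2,3.\tag{11}$$
In particular $|H|\ge\theta\sigma/2$. Subtracting the first two equations gives
$$m_1(x_1-x_2)=(m_1-m_2)(x_q-x_2)+O(\delta),$$
so $\theta d\lesssim|m_1-m_2|+\delta$. By (8), the lines $\ell_1,\ell_2$ therefore leave $\lessapprox(\theta d)^{-\alpha}$ choices for $q$. Put $n=N\theta^\alpha$. Then our configurations contain
$$\gtrapprox nN^2/K^5\quad\text{distinct quadruples }(p_3,\ell_3,\ell_1,\ell_2).\tag{12}$$

**Step 3: coordinates.** Let $\Lambda_p$ be the set of lines in $L_p$ that satisfy (10). For these lines put
$$a(\ell)=\frac{\theta}{m_\ell-m_{\ell_0}}\in[-1,1].$$
Since $|m_\ell-m_{\ell'}|\le4\theta|a(\ell)-a(\ell')|$, the bound (9) gives
$$\#\{\ell\in\Lambda_p:\ a(\ell)\in J\}\lessapprox n|J|^\alpha\qquad(|J|\ge\delta/\theta).\tag{13}$$

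Let $T\subset P_{\ell_0}$ be the set of points $p_3$ that occur in our configurations. For $p_3\in T$ define $t=t(p_3)\in[0,1]$ by $t=(x_3-x_1)/(x_2-x_3)$, taking $t=0$ if $x_1=x_2$. In either case,
$$x_1+tx_2=(1+t)x_3.$$
So $x_3$ is a $2R$-Lipschitz function of $t$, and (b) gives
$$\#\{p_3\in T:\ t(p_3)\in J\}\lessapprox N|J|^\alpha\qquad(|J|\ge\delta).\tag{14}$$

Rewrite (11) as $x_q-x_i=(H/\theta)\,a(\ell_i)+O(\delta/\theta)$. Add these three equations with coefficients $1$, $t$ and $-(1+t)$. The left side vanishes, and $|H|/\theta\ge\sigma/2$. Hence
$$|a(\ell_1)+t\,a(\ell_2)-(1+t)\,a(\ell_3)|\le\Delta,\qquad\Delta:=\frac{C\delta}{\theta\sigma}.\tag{15}$$
We take the constant $C$ large enough that $\Delta\ge\max\{\delta,\delta/\theta\}$. Note that $\Delta\approx\delta/\theta\le\delta^{1/2}$ and $n\approx\Delta^{-\alpha}$.

**Step 4: large energy.** By (13), there are $\lessapprox Nn$ possible pairs $(p_3,\ell_3)$. By (12) and Cauchy–Schwarz, there are $\gtrapprox nN^3/K^{10}$ pairs of quadruples of the form
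$$(p_3,\ell_3,\ell_1,\ell_2),\qquad(p_3,\ell_3,\ell_1',\ell_2').$$
By (15), each such pair satisfies
$$|a(\ell_1)+v-a(\ell_1')|\le2\Delta,\qquad v=t(p_3)\big(a(\ell_2)-a(\ell_2')\big).\tag{16}$$

Let $B$ be the closed $3\Delta$-neighbourhood of $a(\Lambda_{p_1})$, and define $k$ as in Section 3. By (16), the interval of radius $\Delta$ around $a(\ell_1)$ lies in $B\cap(B-v)$. By (13), any real number lies in $\lessapprox1$ such intervals, and $|B|\lessapprox n\Delta$. So, given $(p_3,\ell_2,\ell_2')$, there are $\lessapprox n\,k(v)$ choices for $\ell_1$. By (13), (15) and (16), there are then $\lessapprox1$ choices for $\ell_3$ and $\ell_1'$. It follows that
$$\sum_{p_3\in T}\ \sum_{\ell_2,\ell_2'\in\Lambda_{p_2}}k\Big(t(p_3)\big(a(\ell_2)-a(\ell_2')\big)\Big)\gtrapprox\frac{N^3}{K^{10}}.$$

Let $\mu$ place mass $1/(Mn)$ at $a(\ell)$ for each $\ell\in\Lambda_{p_2}$. Let $\tau$ place mass $1/(MN)$ at $t(p_3)$ for each $p_3\in T$. By (13) and (14), the hypotheses of Theorem 3 hold for a suitable $M\approx1$. With $\beta=\frac{\alpha(1-\alpha)}{16(2+\alpha)}$, that theorem gives
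$$\frac{\theta^{-2\alpha}}{K^{10}}=\frac1{Nn^2}\cdot\frac{N^3}{K^{10}}\lessapprox\kappa\lessapprox(\delta/\theta)^\beta.$$
Since $\beta<2\alpha$ and $\theta\lesssim1$, we obtain $K\gtrapprox\delta^{-\beta/10}=\delta^{-c(\alpha)}$. ∎

## 5. Passing to Hausdorff dimension

Write $\mathcal H^s_\infty$ for Hausdorff content, which is countably subadditive on arbitrary sets. Dyadic cubes are products of intervals closed on the left and open on the right.

**Lemma 5.** *Let $X\subset\mathbb R^m$ be bounded, let $s>0$, and let $\delta$ be dyadic. There is a finite set $X'\subset X$ with $\#X'\gtrsim\delta^{-s}\mathcal H^s_\infty(X)$ that has at most $(r/\delta)^s$ points in each dyadic cube of side $r\ge\delta$.*

*Proof.* Take $X'$ maximal subject to the upper bounds. Then every $x\in X$ lies in a dyadic cube of some side $r\ge\delta$ that contains at least $\frac12(r/\delta)^s$ points of $X'$. Indeed, if $x\in X'$, take its cube of side $\delta$. Otherwise, take a cube whose bound would be violated by adding $x$.

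The maximal such cubes are disjoint and cover $X$. Summing over them gives $\mathcal H^s_\infty(X)\lesssim\sum r^s\le2\delta^s\#X'$. ∎

*Proof of Theorem 1.* Let $E$ be an $(\alpha_0,2\alpha_0)$-Furstenberg set with line family $\mathcal L$. Since $c$ is continuous, it suffices to prove $\dim_HE\ge2\alpha+c(\alpha)$ for every $0<\alpha<\alpha_0$.

After exchanging the axes if necessary, the nonvertical lines in $\mathcal L$ have dimension greater than $2\alpha$. For $S\subset\mathbb R^2$, put
$$S^\ell=\{x\in[-R,R]:\ (x,\ell(x))\in S\}.$$
By countable stability of dimension, there are an integer $R$ and a family $\mathcal L'\subset\mathcal L\cap[-R,R]^2$ such that $\mathcal H^{2\alpha}_\infty(\mathcal L')>0$ and $\mathcal H^\alpha_\infty(E^\ell)\ge1/R$ for all $\ell\in\mathcal L'$.

Let $\zeta>\dim_HE$, and let $j_0$ be large. Cover $E$ by dyadic squares of sides $r_i\le2^{-j_0}$ with $\sum r_i^\zeta\le1$. Let $E_j$ be the union of the squares of side $2^{-j}$ in this cover. There are at most $2^{j\zeta}$ of them.

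Apply countable subadditivity first on each line and then to $\mathcal L'$. Since $\sum j^{-2}<\infty$, this gives $j\ge j_0$ and $\mathcal L''\subset\mathcal L'$ such that
$$\mathcal H^{2\alpha}_\infty(\mathcal L'')\gtrsim j^{-2},\qquad
\mathcal H^\alpha_\infty(E_j^\ell)\gtrsim j^{-2}\quad(\ell\in\mathcal L''),$$
with constants independent of $j_0$.

Put $\delta=2^{-j}$. Apply Lemma 5 to $\mathcal L''$ with $s=2\alpha$ to obtain $L$. For each $\ell\in L$, apply it to $E_j^\ell$ with $s=\alpha$ to obtain $X_\ell$. Let $P_\ell$ consist of the lower left corners of the dyadic $\delta$-squares containing the points $(x,\ell(x))$ with $x\in X_\ell$. Distinct points of $X_\ell$ give distinct squares, and all these squares belong to $E_j$.

The hypotheses of Proposition 4 hold with $P=\bigcup_\ell P_\ell$. Therefore
$$\delta^{-\zeta}\ge\#P\gtrapprox\delta^{-2\alpha-c(\alpha)}.$$
Letting $j_0\to\infty$ gives $\zeta\ge2\alpha+c(\alpha)$. Since $\zeta>\dim_HE$ was arbitrary, the theorem follows. ∎

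## References

1. J. Bourgain, *On the Erdős–Volkmann and Katz–Tao ring conjectures*, Geom. Funct. Anal. 13 (2003), 334–365.
2. J. Bourgain, *The discretized sum-product and projection theorems*, J. Anal. Math. 112 (2010), 193–236.
3. J. Bourgain, N. Katz and T. Tao, *A sum-product estimate in finite fields, and applications*, Geom. Funct. Anal. 14 (2004), 27–57.
4. D. Di Benedetto and J. Zahl, *New estimates on the size of $(\alpha,2\alpha)$-Furstenberg sets*, arXiv:2112.08249.
5. K. Fässler and T. Orponen, *On restricted families of projections in $\mathbb R^3$*, Proc. London Math. Soc. 109 (2014), 353–381.
6. M. Z. Garaev, *An explicit sum-product estimate in $\mathbb F_p$*, Int. Math. Res. Not. (2007).
7. L. Guth, N. H. Katz and J. Zahl, *On the discretized sum-product problem*, Int. Math. Res. Not. (2021), 9769–9785.
8. K. Héra, P. Shmerkin and A. Yavicoli, *An improved bound for the dimension of $(\alpha,2\alpha)$-Furstenberg sets*, Rev. Mat. Iberoam. 38 (2022), 295–322.
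9. N. H. Katz and T. Tao, *Some connections between Falconer's distance set conjecture and sets of Furstenburg type*, New York J. Math. 7 (2001), 149–187.
10. W. O'Regan, P. Shmerkin and H. Wang, *Simple proofs of discretised projection theorems*, arXiv:2511.21656.
11. T. Orponen and P. Shmerkin, *Projections, Furstenberg sets, and the ABC sum-product problem*, J. Amer. Math. Soc. 39 (2026), 857–913.
12. Q. Pham, T. Pham and C.-Y. Shen, *Discretized sum-product type problems: energy variants and applications*, arXiv:2211.02277.
13. K. Ren and H. Wang, *Furstenberg sets estimate in the plane*, arXiv:2308.08819.
14. T. Wolff, *Recent work connected with the Kakeya problem*, in Prospects in Mathematics, Amer. Math. Soc., 1999, 129–162.
15. A. C. Yao and D. E. Knuth, *Analysis of the subtractive algorithm for greatest common divisors*, Proc. Natl. Acad. Sci. USA 72 (1975), 4720–4722.
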